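# Regularity of apolar schemes: short proofs and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Oneto and Taufer state that a finite scheme apolar to a form of degree $d$ is $d$-regular in three cases: it comes from a shortest tangential decomposition; it has independent support and low multiplicities; or it is irredundant of length at most $2d+1$. We give short, self-contained proofs of the first two statements at full strength. The third is false for every $d\ge2$, and the sharp bound for irredundant schemes is $d+2$. Its main consequence, for schemes computing the cactus rank, is true, and we prove it up to length $2d+2$. We also show that schemes computing the cactus rank can have arbitrarily large regularity, already for cubics. This answers two questions of the same authors.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $0$, and let $F\in\Bbbk[X_0,\dots,X_n]$ be a nonzero form of degree $d\ge1$. The coordinate ring $\Bbbk[Y_0,\dots,Y_n]$ of $\mathbb P^n$ acts on forms by differentiation, written $\circ$. A finite scheme $Z\subset\mathbb P^n$, of length $|Z|$, is

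- *apolar* to $F$ if $I(Z)\circ F=0$;
- *irredundant* if it is apolar and no proper subscheme is;
- *minimal* if it is apolar of least possible length, called the cactus rank of $F$;
- *tangential* if its connected components have length at most $2$;
- *$d$-regular* if it imposes $|Z|$ independent conditions on forms of degree $d$.

A component has *order at most $k$* if its maximal ideal satisfies $\mathfrak m^{k+1}=0$, that is, if it lies in a $(k+1)$-fat point.

### Previous results

The main results of [BOT] are three regularity criteria.

**(T)** [BOT, Prop. 5.9] A shortest tangential scheme apolar to $F$ is $d$-regular. This answered [BT, Remark 5.4].

**(I)** [BOT, Prop. 5.3] Let $Z$ be evinced by a generalized additive decomposition (GAD) $F=\sum L_i^{d-k_i}G_i$ whose linear forms $L_i$ are linearly independent. Then $Z$ is $d$-regular if $k_i+k_j<d$ for all $i\ne j$. If $Z$ is irredundant, $k_i+k_j<d+2$ suffices.

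**(S)** [BOT, Prop. 5.12] An irredundant scheme of length at most $2d+1$ is $d$-regular. In particular, so is a minimal scheme of length at most $2d+1$.

In (I), the component of $Z$ at $[L_i]$ is by definition cut out by the annihilator of a polynomial of degree at most $k_i\le d$. It therefore has order at most $k_i$, and this is all we shall use.

The proof of (T) in [BOT] uses the natural apolar schemes of [BJMR], a structure theorem for irredundant schemes (Prop. 4.3 and Cor. 4.5), and a redundancy criterion for GADs (Prop. 5.2). That criterion also underlies (I). The argument for (S) uses [BGI, Lemma 34] and a computation with residual schemes. Later work [BMT] goes in the opposite direction, deducing minimality and uniqueness from low regularity. I know of no other proofs of (T) or (I), and of no earlier correction of (S).

### What is new

**Theorem A.** *A finite scheme $Z$ apolar to $F$ is $d$-regular in each of the following cases.*

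1. *$Z$ is a shortest tangential scheme apolar to $F$.*
2. *The points of $Z$ are linearly independent, its components have orders at most $k_i\le d$, and either $k_i+k_j<d$ for all $i\ne j$, or $Z$ is irredundant and $k_i+k_j<d+2$ for all $i\ne j$.*
3. *$Z$ is minimal and $|Z|\le2d+2$.*
4. *$Z$ is irredundant and $|Z|\le d+2$.*

Parts 1 and 2 give (T) and (I) at full strength. Part 3 strengthens the second sentence of (S). **We do not prove the first sentence of (S), because it is false.** The bound in part 4 cannot be improved:

**Theorem B.** *For every $d\ge2$, the form $X_0^{d-1}X_2+X_1^d$ has irredundant apolar schemes of every length $\ge d+3$ that are not $d$-regular.*

Questions 1 and 2 of [BOT] ask whether minimal schemes are always $d$-regular, and whether their regularity is bounded in terms of $d$ alone. Both answers are negative, so part 3 needs some bound on the length.

**Theorem C.** *For all $d\ge3$ and $r\ge2$ there is a form of degree $d$ each of whose minimal apolar schemes contains $r$ collinear points, and hence is not $(r-2)$-regular.*

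The proof of Theorem A occupies Sections 2–4. It uses only linear algebra and the decomposition of a finite algebra into local factors. A three-sentence argument about the socle (Lemma 1) replaces natural apolar schemes, the structure theorem and the redundancy criterion. A Cayley–Hamilton argument (Lemma 3) replaces the residual computation. We also prove the lemma of [BGI] directly (Lemma 2).

Some ingredients are inherited. Lemma 1 is a variant of the standard argument that irredundant schemes are Gorenstein [BB, §2]. The final subtraction in part 1 and the monomial count in part 2 are dual forms of the corresponding steps in [BOT].

## 2. The socle lemma

Choose coordinates so that $Y_0$ vanishes at no point of $Z$. Let $P=\Bbbk[y_1,\dots,y_n]$ with $y_i=Y_i/Y_0$, and let $P_e$ be the space of polynomials of degree **at most** $e$. Let $J\subset P$ be the ideal of $Z$. Put $A=P/J$, and let $A_e$ be the image of $P_e$ in $A$.

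We regard $F$ as the linear functional $f\mapsto(Y_0^df)\circ F$ on $P_d$. Then

$$Z\text{ is apolar}\iff F(J\cap P_d)=0,\qquad\quad Z\text{ is }d\text{-regular}\iff A_d=A.$$

Apolarity can be tested in degree $d$ alone: if $I(Z)_d$ kills $F$ and $H\in I(Z)_e$ with $e<d$, then all derivatives of order $d-e$ of $H\circ F$ vanish, so $H\circ F=0$. Equivalently, $Z$ is apolar exactly when $F$ is induced by a linear functional on $A$.

We use three elementary facts.

- A subscheme of a $d$-regular scheme is $d$-regular. This includes the empty scheme.
- Since $A_{e+1}=A_1A_e$, the chain $A_0\subset A_1\subset\cdots$ increases strictly until it reaches $A$. So every scheme of length at most $d+1$ is $d$-regular.
- A subscheme of a line, with algebra $\Bbbk[t]/(p)$, is not $d$-regular if $\deg p\ge d+2$.

The socle $\operatorname{Soc}A$ is the sum of the one-dimensional ideals of $A$. In each local factor it is the annihilator of the maximal ideal. Put

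$$Z^-=\operatorname{Spec}(A/\operatorname{Soc}A).$$

Passing from $Z$ to $Z^-$ shortens every component and deletes the reduced ones. A component of order at most $k$, with $k\ge1$, becomes one of order at most $k-1$, because $\mathfrak m^k$ lies in the socle.

**Lemma 1.** *If $Z$ is irredundant, then $\operatorname{Soc}A\subset A_d$. Hence $Z$ is $d$-regular if and only if $Z^-$ is.*

*Proof.* Suppose a one-dimensional ideal $K$ is not contained in $A_d$. Then $A_d\to A/K$ is injective, so the proper subscheme $\operatorname{Spec}(A/K)$ has the same equations in $P_d$ as $Z$. It is therefore apolar to $F$, a contradiction. ∎

## 3. Proof of Theorem A, parts 1, 2 and 4

**Part 1.** Let $p_1,\dots,p_s$ support the components of length $2$, and let $p_{s+1},\dots,p_r$ be the reduced components. Apolarity means that

$$F(f)=\sum_{i\le s}(D_if)(p_i)+\sum_{i>s}a_if(p_i)\qquad(f\in P_d),$$

where each $D_i=a_i+\partial_{v_i}$ is a scalar plus a constant directional derivative.

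Subschemes of $Z$ are tangential, so $Z$ is irredundant. Suppose $Z$ is not $d$-regular. By Lemma 1, neither is $Z^-=\{p_1,\dots,p_s\}$. So there is a relation $\sum_{i\le s}c_ig(p_i)=0$, valid for all $g\in P_d$, in which we may assume $c_1=1$. Apply it to $g=D_1f\in P_d$ and subtract:

$$F(f)=\sum_{2\le i\le s}\big((D_i-c_iD_1)f\big)(p_i)+\sum_{i>s}a_if(p_i).$$

Each $D_i-c_iD_1$ is again a scalar plus a directional derivative. Thus $F$ is apolar to a tangential scheme of length at most $|Z|-2$, a contradiction. ∎

**Part 2.** First assume $k_i+k_j<d$ for all $i\ne j$. Use homogeneous coordinates in which the points of $Z$ are coordinate points. The monomials of degree $d$ that are nonzero on the $(k_i+1)$-fat point at the $i$-th coordinate point are those divisible by $Y_i^{d-k_i}$. They restrict to a basis of its algebra. No monomial occurs for two indices, since $(d-k_i)+(d-k_j)>d$. So the union of these fat points is $d$-regular, and so is its subscheme $Z$.

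This argument did not use apolarity. In the irredundant case it applies to $Z^-$, because $(k_i-1)+(k_j-1)<d$. Lemma 1 concludes. ∎

**Part 4.** We have $|Z^-|\le d+1$, so $Z^-$ is $d$-regular. Apply Lemma 1. ∎

## 4. Proof of Theorem A, part 3

The next two lemmas concern arbitrary finite schemes. The statement of the first is [BGI, Lemma 34].

**Lemma 2.** *If $|Z|\le2d+1$ and $Z$ is not $d$-regular, then $|Z\cap\ell|\ge d+2$ for some line $\ell$.*

*Proof.* Let $e\ge d$ be the largest integer with $A_e\ne A$. Put $G_i=A_i/A_{i-1}$, with $A_{-1}=0$. The graded algebra $\bigoplus G_i$ is generated by $G_1$. The spaces $G_0,\dots,G_{e+1}$ are nonzero and their dimensions sum to at most $2d+1$. Hence $\dim G_i=1$ for some $1\le i\le d$.

Whenever $i\ge1$ and $\dim G_i=1$, the space $G_i$ is spanned by a product $xu$ with $x\in G_1$ and $u\in G_{i-1}$. Then $G_{i+1}=xuG_1\subset xG_i$ has dimension at most $1$. (This is the simplest case of Macaulay's growth bound.) Therefore $\dim G_e=\dim G_{e+1}=1$, and $\dim A/A_{e-1}=2$.

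Choose a nonzero functional $\lambda$ on $A$ that vanishes on $A_e$. The map

$$P_1\longrightarrow(A/A_{e-1})^*,\qquad v\longmapsto\big(a\mapsto\lambda(va)\big)$$

has rank at most $2$, and its kernel does not contain $1$. So the kernel contains $n-1$ polynomials with independent linear parts. They define a line $\ell$, and $\lambda$ vanishes on the ideal they generate.

Thus $\lambda$ is a nonzero functional on the algebra of $Z\cap\ell$ that kills the image of $P_d$. Hence $Z\cap\ell$ is not $d$-regular, and its length is at least $d+2$. ∎

**Lemma 3.** *Let $\ell$ be a line with $|Z\cap\ell|\ge d+2$ and $b:=|Z|-|Z\cap\ell|\le d+1$. Then there is a scheme $Z'$ of length $b+d+1<|Z|$ with $I(Z')_d=I(Z)_d$.*

*Proof.* Choose affine coordinates so that $\ell$ has ideal $\mathfrak a=(y_2,\dots,y_n)$, and put $t=y_1$. Then $P=\mathfrak a\oplus\Bbbk[t]$.

The module $\mathfrak a/(\mathfrak a\cap J)\cong(\mathfrak a+J)/J$ has dimension $b\le d+1$. By Cayley–Hamilton it is killed by a monic polynomial $q(t)$ of degree $d+1$. So $q\mathfrak a\subset\mathfrak a\cap J$, and the ideal

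$$J':=(\mathfrak a\cap J)+qP=(\mathfrak a\cap J)\oplus q\,\Bbbk[t]$$

has colength $b+d+1$. Let $Z'$ be the scheme it defines.

An element of $J\cap P_d$ or of $J'\cap P_d$ restricts on $\ell$ to a polynomial of degree at most $d$ that is divisible by one of degree greater than $d$. So it lies in $\mathfrak a$. Since $J'\cap\mathfrak a=J\cap\mathfrak a$, we get $J'\cap P_d=J\cap P_d$. ∎

**Proof of part 3.** Suppose $Z$ is minimal, $|Z|\le2d+2$, and $Z$ is not $d$-regular. By Lemma 1, $Z^-$ is not $d$-regular. As $|Z^-|\le2d+1$, Lemma 2 gives a line $\ell$ with $|Z\cap\ell|\ge|Z^-\cap\ell|\ge d+2$. Then $b\le d$, and Lemma 3 gives a shorter scheme apolar to $F$, a contradiction. ∎

This completes the proof of Theorem A. Applying Lemmas 2 and 3 repeatedly also shows what remains true under the hypothesis of (S).

**Corollary 4.** *For every scheme $Z$ with $|Z|\le2d+1$ there is a $d$-regular scheme $Z'$ with $|Z'|\le|Z|$ that is apolar to exactly the same forms of degree $d$.*

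In general $Z'$ cannot be chosen inside $Z$, as we now show.

## 5. Proof of Theorem B

Let $F=X_0^{d-1}X_2+X_1^d$ and $m\ge d+2$. Define $Z\subset\mathbb A^2$, of length $m+1$, by

$$A=\Bbbk[t]/(t^{m+1}),\qquad y_1=t,\qquad y_2=t^m.$$

The monomials in $P_d$ with nonzero image in $A$ are $1,y_1,\dots,y_1^d,y_2$. Their images $1,t,\dots,t^d,t^m$ are linearly independent.

- *$Z$ is not $d$-regular,* since $t^{d+1}\notin A_d$.
- *$Z$ is apolar.* The space $J\cap P_d$ is spanned by the remaining monomials. The functional $F$ kills them, since the only monomials on which it is nonzero are $y_2$ and $y_1^d$.
- *$Z$ is irredundant.* Every nonzero ideal of $A$ contains $t^m$, so $y_2$ vanishes on every proper subscheme of $Z$. But $F(y_2)=(d-1)!\ne0$. ∎

For $m=d+2$ the length is $d+3\le2d+1$, contradicting (S). The smallest instance is

$$F=X_0X_2+X_1^2,\qquad I(Z)=(Y_1Y_2,\ Y_2^2,\ Y_1^4-Y_0^3Y_2),$$

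with Hilbert function $(1,3,4,5,5,\dots)$.

The example also shows where the argument in [BOT] fails. The proof of Claim 5.1 there asserts that $I(Z)=I(Z')\cap I(Z\cap\ell)$ for a certain proper subscheme $Z'\subsetneq Z$. Here both $Z'$ and $Z\cap\ell$ lie on the line $Y_2=0$, while $Z$ does not.

## 6. Proof of Theorem C

We view $F$ as a restriction of the multiplication form of a Gorenstein algebra, as in [BJR]. The few facts needed are checked below.

**The form.** Put $m=12r+1$, and take variables $X_0,X_1$ and $X_{ij}$ for $1\le i\le r$, $1\le j\le m$. Choose pairwise non-proportional linear forms $L_1,\dots,L_r$ in $X_0,X_1$, and set

$$F=\sum_{i=1}^rL_i^{d-2}Q_i,\qquad Q_i=\sum_{j=1}^mX_{ij}^2.$$

Take affine coordinates $y_1,\dots,y_m$ centred at $[L_i]$ on the projective space spanned by $L_i,X_{i1},\dots,X_{im}$. In these coordinates the $i$-th summand is a multiple of the functional $f\mapsto\sum_j\partial_j^2f(0)$. It kills the ideal $(y_jy_l,\ y_j^2-y_l^2: j\ne l)$, which has colength $m+2$. The union of these $r$ schemes is apolar to $F$ and has length $rm+2r$.

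Now let $Z$ be any minimal scheme apolar to $F$, so that $|Z|\le rm+2r$. We show that $Z$ contains the collinear points $[L_1],\dots,[L_r]$.

**A bilinear form.** Dehomogenize by a linear form $Y$ that vanishes at no point of $Z$ and at no $[L_i]$. Choose $T$ so that $Y$, $T$ and the dual variables $Y_{ij}$ form a basis of the linear forms. Put

$$t=T/Y,\qquad W_i=\operatorname{span}\{Y_{ij}/Y:1\le j\le m\},\qquad W=\bigoplus_iW_i.$$

The ideal of $[L_i]$ is $(t-c_i,W)$, where the scalars $c_i$ are distinct.

Let $\varphi$ be a functional on the algebra $A$ of $Z$ that induces $F$. The bilinear form $(a,b)\mapsto\varphi(ab)$ is nondegenerate, because its radical is an ideal killed by $\varphi$ and $Z$ is irredundant.

The derivative $Y_{ij}Y_{i'j'}\circ F$ equals $2L_i^{d-2}$ if $(i,j)=(i',j')$, and is zero otherwise. So the $W_i$ are mutually orthogonal and the form is nondegenerate on each. In particular $W$ embeds in $A$, and we identify it with its image. Since $d\ge3$, we may differentiate once more and obtain

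$$\varphi\big((t-c_i)uw\big)=0,\qquad\varphi(uww')=0\qquad(u\in W_i,\ \ w,w'\in W).$$

Thus $N=W^\perp\subset A$ is a nondegenerate subspace with

$$\dim N\le2r,\qquad(t-c_i)W_i\subset N,\qquad W\cdot W\subset N.$$

**Eigenvectors.** Call $u\in W_i$ *$i$-good* if $tu=c_iu$ and $\varphi(u^2)\ne0$.

> $(*)$ For any $w,w'\in W$ there is an $i$-good $u$ with $uw=uw'=0$.

Indeed, the map $W_i\to N\oplus N\oplus N$ given by $u\mapsto((t-c_i)u,\,uw,\,uw')$ has kernel of dimension at least $m-6r>m/2$. Such a subspace of $W_i$ cannot be totally isotropic, so it contains some $u$ with $\varphi(u^2)\ne0$.

Using $(*)$, choose for each $i$ two $i$-good elements $u_i,v_i$ with $u_iv_i=0$. Put

$$U=\operatorname{span}(u_1^2,\dots,u_r^2),\qquad V=\operatorname{span}(v_1^2,\dots,v_r^2).$$

Both lie in $N$. Both have dimension $r$, being spanned by eigenvectors of $t$ with distinct eigenvalues.

Let $v$ be any $i$-good element with $u_iv=0$. For $j\ne i$ we have $c_ju_jv=tu_jv=c_iu_jv$, so $u_jv=0$ as well. Hence $v^2\in U^\perp\cap N$. In particular $U^\perp\cap N$ contains $V$. Its dimension is $\dim N-r\le r$, so it equals $V$. Comparing eigenvalues, we conclude that every such $v^2$ is a nonzero multiple of $v_i^2$.

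**Conclusion.** Given $w\in W$, use $(*)$ to choose an $i$-good $v$ with $u_iv=wv=0$. Then $wv^2=0$, and so $wv_i^2=0$. The ideal $(t-c_i,W)$ therefore annihilates the nonzero element $v_i^2$, so it is a proper ideal of $A$. This means that $[L_i]\in Z$. ∎

Taking $r=d+2$ gives a form of degree $d$ with no $d$-regular minimal scheme. The proof also gives $\dim N=2r$, so the cactus rank of $F$ is exactly $r(m+2)$. It is attained by the scheme constructed at the start, whose components have order $2$. Hence Theorem A(1) does not extend from sums of terms $L^{d-1}G$ with $G$ linear to sums of terms $L^{d-2}Q$ with $Q$ quadratic.
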